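\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Removing arcs from partial triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demonet attached a frozen and a non-frozen algebra to each partial triangulation of a marked surface, and showed that removing arcs amounts to passing to an idempotent subalgebra. We give a short proof of this theorem in its full generality. We start from a triangulation and choose the order of removal, so that each arc is removed either between unpunctured discs or between polygons with monomial relations. The same computation shows that minimal polygons suffice to define the frozen algebra, a fact that the original proof has to establish beforehand.
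\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives a short proof of the structure theorem on which Demonet's theory of \emph{algebras of partial triangulations} \cite{De16} rests.

These algebras form a common generalization of Brauer graph algebras and of the Jacobian algebras of triangulated surfaces \cite{La09}. Over a commutative ring $k$, a partial triangulation $\sigma$ defines a frozen algebra $\Gamma_\sigma$, often of infinite rank, and a quotient $\Delta_\sigma$. The first theorem of \cite{De16} describes how they behave when arcs are removed. The results of that paper on centres, bases, symmetry, tameness and derived equivalences, which we do not revisit, all rely on it.

\begin{theoremi}[Theorem \ref{main}; {\cite[Theorem 2.17, Corollary 4.2]{De16}}] \label{A}
For partial triangulations $\tau \subset \sigma$, the natural inclusion of path algebras induces isomorphisms
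$$\Gamma_\tau \cong e_\tau \Gamma_\sigma e_\tau \quad \text{and} \quad \Delta_\tau \cong e_\tau \Delta_\sigma e_\tau ,$$
where $e_\tau$ is the sum of the idempotents at the edges of $\tau$.
\end{theoremi}

Several special cases and variants have been studied by other means. When $\tau$ consists of the boundary edges, one obtains \emph{boundary algebras}, for which see \cite{BaKiMa16, DeLu16, Di20}. For unpunctured surfaces, idempotent subalgebras of Jacobian algebras are the \emph{tiling algebras} of \cite{BaCS21}. Over an algebraically closed field, Erdmann and Skowro\'nski describe the idempotent subalgebras of weighted surface algebras up to socle equivalence \cite[Theorem 1.1]{ErSk24}. The only proof of the full statement that we know is the original one \cite[Subsections 10.1--10.4]{De16}.

That proof has two stages. The relations of $\Gamma_\sigma$ come from polygons of three types, which we call \emph{empty}, \emph{punctured} and \emph{large}. The first and longer stage shows that minimal polygons suffice, by comparing relations whenever an arc cuts a polygon into pieces of any types. The second stage inverts the map $\Gamma_\tau \to e_\tau\Gamma_\sigma e_\tau$. Here the first stage is not needed, and its conclusion comes out at the end:

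\begin{theoremi}[Theorem \ref{minimal}; compare {\cite[Theorem 2.16]{De16}}] \label{B}
The algebra $\Gamma_\sigma$ is unchanged if polygon relations are imposed only for minimal polygons.
\end{theoremi}

In Section \ref{secdef}, we recall the definitions. In Section \ref{secrem}, we deduce both theorems from two local statements, by means of two observations.
\begin{enumerate}[\rm (1)]
 \item If only minimal polygons are used from the start, a single equality of ideals shows both that the comparison map exists and that it is invertible.
 \item Starting from a triangulation, and after at most one exchange of arcs in each region, one can reach $\tau$ by removing arcs whose two sides are both empty or both large. No arc is ever removed from a punctured polygon, or between polygons of different types.
\end{enumerate}
The local statements are proven in Section \ref{secproofs}.

We use no result of \cite{De16}, but we borrow several of its ideas. Our retractions are given by formulas of its Subsection 10.4, where auxiliary arcs are also added, and the three cases in Subsection \ref{proofempty} are its ``reduction situations'' with all pieces empty. The remark that a path which is a proper multiple of itself vanishes after completion is used in its Subsection 10.3, and arguments of this kind occur earlier in \cite{La09, Lad12}.

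\section{Partial triangulations and their algebras} \label{secdef}

The setting is that of \cite[Sections 2 and 4]{De16}. Let $k$ be a commutative unital ring, $\Sigma$ a compact connected oriented surface, and $\M \subset \Sigma$ a non-empty finite set of marked points. Those outside $\partial\Sigma$ are \emph{punctures}. Each $M \in \M$ carries a scalar $\lambda_M \in k^\times$ and a \emph{multiplicity} $m_M \geq 1$. The standing hypotheses are:
\begin{enumerate}[\rm (H1)]
 \item if $\Sigma$ is a sphere, then $\#\M \geq 3$, and all $m_M > 1$ in case of equality;
 \item if $\Sigma$ is a sphere, $\#\M = 4$ and all $m_M = 1$, then $1 - \prod_M \lambda_M \in k^\times$;
 \item if $\Sigma$ is a disc and $\#\M < 3$, there are two punctures or a puncture with $m_M > 1$.
\end{enumerate}

An \emph{edge} is a simple curve with endpoints in $\M$, otherwise disjoint from $\M$, and not contractible. Homotopies fix endpoints and do not cross $\M$. The edges in $\partial \Sigma$ are \emph{boundary edges}, and those not homotopic to a boundary edge are \emph{arcs}. A \emph{partial triangulation} $\sigma$ is a set of pairwise non-crossing and non-homotopic edges that includes the boundary edges. An edge $u$ has two orientations $\pm\vec u$, and $\vec u$ goes from $s(\vec u)$ to $t(\vec u)$. A \emph{tip} of $\sigma$ is a marked point where exactly one oriented edge starts; it is necessarily a puncture.

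\begin{definition}
The quiver $Q_\sigma$ has vertex set $\sigma$. For each oriented edge $\vec u$ it has an arrow $u \to v$, where $\vec v$ follows $\vec u$ in the counter-clockwise cyclic order of the oriented edges starting at $s(\vec u)$. This arrow \emph{leaves} $\vec u$ and \emph{enters} $\vec v$. Paths are composed from left to right.

If $s(\vec u) = s(\vec v) = M$, let $[\vec u, \vec v]$ be the shortest non-trivial path winding around $M$ from $\vec u$ to $\vec v$. We put
$$c_{\vec u} := \lambda_M [\vec u, \vec u]^{m_M}, \qquad C_{\vec u} := c_{\vec u} - c_{-\vec u},$$
and we let $I^\circ_\sigma \subset kQ_\sigma$ be the ideal generated by all $C_{\vec u}$.
\end{definition}

Since $c_{\vec u}[\vec u,\vec v] = [\vec u,\vec v]c_{\vec v}$, the element $C := \sum_{u \in \sigma} c_{\vec u}$ is well defined and central modulo $I_\sigma^\circ$. Adapting a term of \cite{De17}, we call \emph{bounce at $\vec u$} the arrow entering $-\vec u$ followed by the arrow leaving $\vec u$. A path without bounce winds around a single marked point. For $\tau \subset \sigma$, sending each arrow $[\vec u,\vec v]$ of $Q_\tau$ to the path $[\vec u,\vec v]$ of $Q_\sigma$ gives an inclusion
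\begin{equation} \label{incl}
 kQ_\tau \subset e_\tau\, kQ_\sigma\, e_\tau .
\end{equation}
Its image is spanned by the paths with no bounce at an arc of $\sigma \setminus \tau$.

\begin{definition}
Cutting $\Sigma$ along $\sigma$ gives connected surfaces, the \emph{regions} of $\sigma$. A \emph{face} of $\sigma$ is a boundary circle of a region that consists of edges, oriented so that the region is on its left. A \emph{polygon} of $\sigma$ is a face of some partial triangulation contained in $\sigma$.

A polygon is \emph{empty} if it bounds on its left an open disc without marked point, \emph{punctured by $M$} if it bounds on its left an open disc whose only marked point is $M$, and \emph{large} otherwise.
\end{definition}

\begin{remark}
In \cite{De16}, a polygon is an oriented map from a disc or a collar to $\Sigma$, injective on the interior and sending sides onto edges. By invariance of domain, its interior meets neither its sides nor $\partial\Sigma$. So it is a face of the partial triangulation formed by its sides and the boundary edges. Conversely, every face has a collar. The two notions therefore agree. Faces are the \emph{minimal polygons} of \cite{De16}, and our three types are written there $\#\M_P = 0$, $\#\M_P = 1$ and $\#\M_P \geq 2$.
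\end{remark}

An empty polygon has at least three sides, by (H1), (H3) and the conditions on edges. We also need the following fact.

\begin{lemma} \label{large}
A face is large if and only if its region is not a disc with at most one puncture. If $\tau \subset \sigma$ and a region of $\tau$ contains a large face of $\sigma$, then the faces of this region are large.
\end{lemma}

\begin{proof}
Let $P$ be a polygon bounding a disc $D$ with at most one puncture. An edge in $D$ with no endpoint on $P$ would be a contractible loop at the puncture. So all edges in $D$ reach $P$, and they cut $D$ into discs with at most one puncture. Both claims follow.
\end{proof}

Let $P$ be a polygon with successive sides $\vec u_1, \dots, \vec u_n$ and vertices $P_i = s(\vec u_i)$, the indices being extended periodically to $\mathbb Z$. Its \emph{internal paths} $\omega_i$ and \emph{external paths} $\xi_i$ are defined by
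$$\omega_i := [\vec u_i, -\vec u_{i-1}], \qquad \omega_i \xi_i = c_{\vec u_i}.$$
Thus $\xi_i$ is $\lambda_{P_i}$ times a path, possibly trivial, and $\xi_i\omega_i = c_{-\vec u_{i-1}}$. If $P$ is a face, the $\omega_i$ are arrows. We write $\xi_{i,j} := \xi_i \xi_{i+1} \cdots \xi_j$, a product of $j-i+1 \geq 0$ factors. Modulo $I^\circ_\sigma$ we have $\omega_i\xi_i \equiv \xi_{i+1}\omega_{i+1}$, and hence
\begin{equation} \label{slide}
 \omega_i\, \xi_{i,j} \equiv \xi_{i+1,j+1}\, \omega_{j+1}.
\end{equation}

\begin{definition}
The \emph{relation of $P$ at the side $\vec u_i$} is
$$R_{P,i} := \omega_{i+1}\omega_i - \begin{cases}
 \xi_{i+2,\,i+n-1} & \text{if $P$ is empty,}\\
 \lambda_M\, \omega_{i+1}\, \xi_{i+1,\,i+m_M n-1} & \text{if $P$ is punctured by $M$,}\\
 0 & \text{if $P$ is large.}
\end{cases}$$
Let $I_\sigma \subset kQ_\sigma$ be the ideal generated by $I^\circ_\sigma$ and the relations of all polygons. Let $K_\sigma$ be the ideal generated by $I_\sigma^\circ$ and the relations of the faces only.

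An oriented edge $\vec v$ is \emph{special} if it is the side of a monogon punctured by a point of multiplicity $1$. Such a monogon contains at most one arc, its \emph{radius}, so $[\vec v,-\vec v]$ consists of one or two arrows. These arrows are also called \emph{special}. Let $J_\sigma$ be the ideal generated by the non-special arrows. We put
$$\Gamma_\sigma := \varprojlim_t\, kQ_\sigma/(I_\sigma + J_\sigma^t), \qquad \Lambda_\sigma := \varprojlim_t\, kQ_\sigma/(K_\sigma + J_\sigma^t),$$
and $\Delta_\sigma := \Gamma_\sigma/(e_0)$, where $e_0$ is the sum of the idempotents at boundary edges.
\end{definition}

The kernel of $kQ_\sigma \to \Lambda_\sigma$ is $\overline K_\sigma := \bigcap_t (K_\sigma + J_\sigma^t)$. We can now state the two theorems. They are proven together in Section \ref{secrem}.

\begin{theorem} \label{minimal}
We have $I_\sigma \subset \overline K_\sigma$, and therefore $\Gamma_\sigma = \Lambda_\sigma$.
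\end{theorem}

\begin{theorem} \label{main}
For $\tau \subset \sigma$, the inclusion \eqref{incl} induces isomorphisms $\Gamma_\tau \to e_\tau\Gamma_\sigma e_\tau$ and $\Delta_\tau \to e_\tau\Delta_\sigma e_\tau$.
\end{theorem}

\section{Removing arcs} \label{secrem}

We say that $\tau \subset \sigma$ is \emph{good} if \eqref{incl} induces an isomorphism of topological algebras $\Lambda_\tau \to e_\tau \Lambda_\sigma e_\tau$. If $\tau \subset \sigma \subset \rho$ and $\sigma \subset \rho$ is good, then $e_\tau\Lambda_\sigma e_\tau \cong e_\tau \Lambda_\rho e_\tau$ compatibly with the maps from $kQ_\tau$. In this situation,
\begin{equation} \label{twothree}
 \tau \subset \sigma \text{ is good} \iff \tau \subset \rho \text{ is good}.
\end{equation}
The next two propositions are proven in Subsections \ref{prooflarge} and \ref{proofempty}.

\begin{proposition} \label{remlarge}
If every face of $\sigma$ with a side in $\sigma\setminus\tau$ is large, then $\tau \subset \sigma$ is good.
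\end{proposition}

\begin{proposition} \label{remempty}
If the faces on both sides of an arc $u \in \sigma$ are empty (they may coincide), then $\sigma \setminus\{u\} \subset \sigma$ is good.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{minimal} and \ref{main}]
We first show that every inclusion $\tau \subset \sigma$ is good. We may assume that $\tau \neq \emptyset$.

Glue a disc with four punctures to each boundary component that has no marked point. This preserves (H1)--(H3). It changes neither the quivers nor the types of polygons, hence none of the algebras. It is now classical that $\sigma$ extends to a triangulation $\rho$, whose regions are empty triangles (see for example \cite[Section 2]{FoShTh08}). By \eqref{twothree}, it is enough to show that $\tau \subset \rho$ is good for every $\tau$. By \eqref{twothree} again, it is enough to pass from $\rho$ to $\tau$ through partial triangulations containing $\tau$, each step being a good inclusion in one direction or the other.

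We work in one region $S$ of $\tau$ at a time. As long as $S$ contains several faces, some arc inside $S$ separates two of them, because $S$ is connected. We remove it by Proposition \ref{remempty}, which merges two empty faces into one. In the end $S$ contains a single face $F$, which is empty and has a side in $\tau$. Let $U$ be the set of arcs remaining inside $S$. There are three possibilities.
\begin{enumerate}[\rm (1)]
 \item $\#U \leq 1$. We remove the arc of $U$, if any, by Proposition \ref{remempty}.
 \item Some $u \in U$ has no tip as an endpoint. Then $\vec u$ and $-\vec u$ are non-consecutive sides of $F$. Removing $u$ by Proposition \ref{remempty} turns the disc bounded by $F$ into an annulus, whose two faces are large by Lemma \ref{large}. We remove the rest of $U$ by Proposition \ref{remlarge}.
 \item Two arcs $u \neq v$ of $U$ end at tips $M$ and $N$. No edge joins $M$ to $N$, so the diagonal $w$ of $F$ from $M$ to $N$ is a new arc. It cuts $F$ into two empty faces, and $v$ lies between them. We add $w$ and then remove $v$, both by Proposition \ref{remempty}, and we have again a single empty face. Now $M$ is not a tip. Neither is the other endpoint of $u$, for otherwise the sides of this face would be just $\pm\vec u$ and $\pm \vec w$, with none in $\tau$. So we are in case (2).
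\end{enumerate}
Hence every inclusion is good.

A polygon of $\sigma$ is a face of some $\tau \subset \sigma$. Its relations vanish in $\Lambda_\tau$, hence in $\Lambda_\sigma$. This proves Theorem \ref{minimal}, and with it the first isomorphism of Theorem \ref{main}. For the second one, $\tau$ contains the boundary edges, so $e_\tau (\Gamma_\sigma e_0 \Gamma_\sigma) e_\tau$ is the ideal of $e_\tau\Gamma_\sigma e_\tau$ generated by $e_0$.
\end{proof}

\begin{example}
Let $\rho = \{u,v,w\}$ triangulate a torus with one puncture, of multiplicity $m$. Removing $w$ leaves an empty square with sides $\vec u, \vec v, -\vec u, -\vec v$. Removing $u$ then leaves an annulus bounded by two large monogons. With $x = [\vec v,-\vec v]$ and $y = [-\vec v,\vec v]$, we find
$$e_v\Gamma_\rho e_v \cong k\langle x,y\rangle/\bigl(x^2,\ y^2,\ (xy)^m - (yx)^m\bigr).$$
\end{example}

\section{Proofs} \label{secproofs}

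\subsection{Preparation} \label{prep}

The first lemma collects what we need about special arrows.

\begin{lemma} \label{special}
\begin{enumerate}[\rm (1)]
 \item Every $c_{\vec u}$ lies in $J_\sigma$, and $J_\tau = kQ_\tau \cap J_\sigma$ for $\tau \subset \sigma$.
 \item Let $P$ be a face of $\sigma$ with $\xi_i \notin J_\sigma$. Then $m_{P_i} = 1$. Moreover, either $P_i$ is a tip and $\xi_i = \lambda_{P_i}e_{u_i}$, or $P$ is a monogon with side $-\vec v$, where $\vec v$ is special, and $\xi_i = \lambda_{P_i}[\vec v,-\vec v]$.
 \item If $\vec v$ is special and encloses the puncture $N$, then $[\vec v,-\vec v]^2 \equiv \lambda_N [\vec v,-\vec v]$ modulo $K_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\vec v$ is special, then $-\vec v$ is not, by (H1). So the arrow entering $\vec v$ and the arrow leaving $-\vec v$ are not special. Hence a non-trivial path without bounce lies outside $J_\sigma$ exactly when it is a subpath of $[\vec v,-\vec v]$ for some special $\vec v$.

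(1) Such a subpath is not a full turn. It starts or ends at $v$, so if it is an arrow of $Q_\tau$, then $v \in \tau$ and this arrow is special. Conversely, special arrows of $Q_\tau$ are such subpaths.

(2) If $\xi_i$ has length $0$, then $P_i$ is a tip of multiplicity $1$. Otherwise $\xi_i$ is a scalar multiple of a subpath of $[\vec v,-\vec v]$ with $\vec v$ special. The arrow entering $\vec v$ and the arrow leaving $-\vec v$ each occur $m_{P_i}$ times in $\omega_i\xi_i$, and never in $\xi_i$. So $m_{P_i} = 1$ and both are equal to $\omega_i$, that is, $\omega_i = [-\vec v,\vec v]$.

(3) If the radius is not in $\sigma$, this is the relation of the monogon. If the radius $\vec w$ is in $\sigma$, the relation at $\vec v$ of the self-folded triangle is $[\vec w,-\vec v][\vec v,\vec w] - \lambda_N e_w$. Multiply it by $[\vec v,\vec w]$ on the left and by $[\vec w,-\vec v]$ on the right.
\end{proof}

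Fix $\tau \subset \sigma$, and write $e = e_\tau$ and $A = e\,kQ_\sigma\,e$. An \emph{excursion} is a non-trivial path of $Q_\sigma$ whose ends are in $\tau$ and whose intermediate vertices are not. Each path in $A$ factors uniquely into excursions, and the excursions without bounce are the arrows of $Q_\tau$. We may therefore define an algebra morphism $\psi: A \to kQ_\tau$ that is the identity on $kQ_\tau$ by assigning to each excursion with a bounce any element with the same ends. We call $\psi$ a \emph{retraction}.

\begin{lemma} \label{criterion}
The inclusion $\tau\subset\sigma$ is good if there is a retraction $\psi$ such that:
\begin{enumerate}[\rm (a)]
 \item $\psi(eK_\sigma e) = K_\tau$;
 \item each excursion $p$ with a bounce satisfies $p - \psi(p) \in \overline K_\sigma$, and $\psi(p) \in J_\tau$ if $p \in J_\sigma$;
 \item all sufficiently long paths of $Q_\sigma$ lie in $K_\sigma + (e)$.
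\end{enumerate}
\end{lemma}

\begin{proof}
By (b), $x - \psi(x) \in \overline K_\sigma$ for all $x \in A$, so (a) gives $K_\tau \subset \overline K_\sigma$. By Lemma \ref{special}~(1) and (b), we have $J_\tau \subset J_\sigma$ and $\psi(eJ_\sigma e) \subset J_\tau$. By (c), there is $d$ such that $J_\sigma^d \subset K_\sigma + J_\sigma e\, kQ_\sigma$, whence $eJ_\sigma^{dt}e \subset eK_\sigma e + (eJ_\sigma e)^t$. So the inclusion and $\psi$ induce, for every $t \geq 1$, morphisms
$$\frac{kQ_\tau}{K_\tau + J_\tau^{t}} \longrightarrow \frac{A}{e(K_\sigma + J_\sigma^{t})e} \qquad\text{and}\qquad \frac{A}{e(K_\sigma + J_\sigma^{dt})e} \longrightarrow \frac{kQ_\tau}{K_\tau + J_\tau^{t}}.$$
Their composites in either order are the canonical projections. In the limit, they are mutually inverse continuous morphisms.
\end{proof}

We check (a) as follows. Let $R$ be one of the defining generators of $K_\sigma$. A \emph{prolongation} of $R$ is a product $\alpha R\beta$, where $\alpha$ is a path that meets $\tau$ exactly at its start and $\beta$ is a path that meets $\tau$ exactly at its end; either may be trivial. The prolongations generate the ideal $eK_\sigma e$ of $A$, so their images generate the ideal $\psi(eK_\sigma e)$ of $kQ_\tau$. Now $\psi$ fixes $C_{\vec v}$ for $v \in \tau$, as well as the relations of the faces common to $\tau$ and $\sigma$. Call the other faces of $\tau$ \emph{new}. It remains to show that $\psi$ sends the prolongations of the other generators into $K_\tau$, and that every relation of a new face is obtained in this way modulo $I_\tau^\circ$.

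\subsection{Proof of Proposition \ref{remlarge}} \label{prooflarge}

We apply Lemma \ref{criterion} to the retraction that kills every excursion with a bounce. The bounces at arcs of $\sigma\setminus\tau$ are relations of large faces, so (b) holds. In a large face of any partial triangulation, \eqref{slide} gives
\begin{equation} \label{socle}
 c_{\vec u_i}\,\omega_i = \omega_i\xi_i\omega_i \equiv \xi_{i+1}\omega_{i+1}\omega_i = \xi_{i+1}R_{P,i}.
\end{equation}
A long path avoiding $\tau$ contains either a bounce or, up to a scalar, such a factor $c_{\vec u_i}\omega_i$. This gives (c).

The new faces are large by Lemma \ref{large}. Let $\vec v$ be a side of a face of $\sigma$ that is not a face of $\tau$. Its relation is the bounce at $\vec v$. A prolongation of it is killed by $\psi$, unless $v \in \tau$ and the prolongation is the bounce of $Q_\tau$ at $\vec v$. We obtain exactly the relations of the new faces.

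Finally, let $u \notin \tau$. A term $\alpha c_{\vec u}\beta$ of a prolongation of $C_{\pm\vec u}$ is killed by $\psi$, unless $\alpha\beta$ is an arrow $[\vec v,\vec w]$ of $Q_\tau$ passing through $\vec u$. In that case the term equals $c_{\vec v}[\vec v,\vec w]$, which lies in $K_\tau$ by \eqref{socle} for a new face. This proves (a). \qed

\subsection{Proof of Proposition \ref{remempty}} \label{proofempty}

Let $\tau = \sigma\setminus\{u\}$. Since empty faces have at least three sides, $\vec u$ and $-\vec u$ are not neighbours around a marked point, and we can orient $u$ so that $s(\vec u)$ is not a tip. Let $a$ and $b$ be the arrows entering and leaving $\vec u$. Then $ab$ is an arrow of $Q_\tau$. It is the internal path $\omega_1$ of a new face $P$, for which we use the notation $n$, $\vec u_i$, $\omega_i$, $\xi_i$. We have $c_{\vec u} = b\xi_1a$.

If $t(\vec u)$ is a tip, let $\ell$ be the loop $[-\vec u,-\vec u]$. Otherwise let $a'$ and $b'$ be the arrows entering and leaving $-\vec u$. Let $F$ be the face of $\sigma$ with consecutive sides $-\vec u$ and $\vec u_1$, numbered $0$ and $1$. There are three cases. In each, we list the external paths of $F$ in order.
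\begin{enumerate}[\rm (A)]
 \item \emph{$\vec u$ is not a side of $F$.} Then $P$ is empty, $u$ is a diagonal from $P_1$ to $P_r$ with $3 \leq r \leq n-1$, and $\omega_r = a'b'$. The list is
 $$b\xi_1,\ \xi_2,\ \dots,\ \xi_{r-1},\ \xi_r a'.$$
 \item \emph{$\vec u$ and $-\vec u$ are consecutive sides of $F$.} Then $M = t(\vec u)$ is a tip and $P$ is punctured by $M$. With $m = m_M$ and $r = n+1$, the list is
 $$b\xi_1,\ \xi_2,\ \dots,\ \xi_{r-1},\ \xi_r a,\ \lambda_M\ell^{m-1}.$$
 \item \emph{$\vec u$ and $-\vec u$ are non-consecutive sides of $F$.} Then the region of $P$ is an annulus. Its second face $P'$ has $n'$ sides and $\omega'_1 = a'b'$, and both faces are large. With $r = n+1$, the list is
 $$b\xi_1,\ \xi_2,\ \dots,\ \xi_{r-1},\ \xi_r a,\ b'\xi'_1,\ \xi'_2,\ \dots,\ \xi'_{n'},\ \xi'_{n'+1}a'.$$
\end{enumerate}
In cases (A) and (C), the two orientations of $u$ play symmetric roles. We read off the relations at $-\vec u$ and $\vec u$, and we define a retraction $\psi$ accordingly:
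$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
 & \text{relations at $-\vec u$ and $\vec u$} & \text{retraction} \\ \hline
 \text{(A)} & ab' - \xi_{2,r-1} & \psi(ab') = \xi_{2,r-1} \\
 & a'b - \xi_{r+1,n} & \psi(a'b) = \xi_{r+1,n} \\ \hline
 \text{(B)} & a\ell - \xi_{2,n+1}\,a & \psi(a\ell^jb) = \omega_1\,\xi_{1,jn} \quad (j \geq 0) \\
 & \ell b - b\,\xi_{1,n} & \\ \hline
 \text{(C)} & ab' - \xi_{2,n+1}\,ab'\,\xi'_{1,n'} & \psi(ab') = 0 \\
 & a'b - \xi'_{2,n'+1}\,a'b\,\xi_{1,n} & \psi(a'b) = 0
\end{array}$$
We verify the conditions of Lemma \ref{criterion}.

\medskip\noindent
\emph{Condition} (a). We compute images under $\psi$ modulo $I^\circ_\tau$.

(i) \emph{The relations at $\pm\vec u$.} All their prolongations are sent to $0$. For the first relation of case (B) this follows from \eqref{slide}, and for the others from the definition of $\psi$.

(ii) \emph{The relation $C_{\vec u}$.} In the three cases, $c_{-\vec u}$ is $b'\xi_ra'$, $\lambda_M\ell^m$ and $b'\xi'_1a'$. So $\psi(ac_{-\vec u}b)$ is $\xi_{2,n}$, $\lambda_M\omega_1\xi_{1,mn}$ and $0$ respectively. Since $\omega_1\xi_1 \equiv \xi_2\omega_2$, we get in each case
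$$\psi(aC_{\vec u}b) = \omega_1\xi_1\omega_1 - \psi(ac_{-\vec u}b) \equiv \xi_2R_{P,1}.$$
In case (B), the image of $a\ell^iC_{\vec u}\ell^jb$ is a multiple of this element, by (i). In cases (A) and (C), we have $\psi(aC_{\vec u}b') \equiv C\psi(ab') - \psi(ab')C \equiv 0$, and the two remaining prolongations are symmetric to these. Thus $\psi(eI^\circ_\sigma e) \subset K_\tau$.

(iii) \emph{The relation $R_{F,i}$ at $\vec u_i$, for $1 \leq i \leq r-1$.} Consider the prolongation whose first term is $\omega_{i+1}\omega_i$. It is obtained by multiplying on the right by $b$ if $i = 1$, and on the left by $a'$ (case (A)) or $a$ (cases (B), (C)) if $i = r-1$. By the lists above, it equals
$$\omega_{i+1}\omega_i - \xi_{i+2,r}\; z\; \xi_{1,i-1}, \qquad \text{where } z = \begin{cases} a'b & \text{in case (A),} \\ \lambda_M\,a\ell^{m-1}b & \text{in case (B),} \\ ab'\,\xi'_{1,n'+1}\,a'b & \text{in case (C).}\end{cases}$$
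Here $\psi(z)$ is $\xi_{r+1,n}$, $\lambda_M\omega_1\xi_{1,(m-1)n}$ and $0$ respectively. So the image of this prolongation is $R_{P,i}$, using \eqref{slide} in case (B).

Any other prolongation has a factor $R_{F,1}\,\omega^F_0$ or $\omega^F_{r+1}R_{F,r-1}$, where the $\omega_j^F$ are the internal paths of $F$. By \eqref{slide} for $F$, we have
$$R_{F,1}\,\omega_0^F \equiv \omega_2^F R_{F,0} \quad\text{and}\quad \omega^F_{r+1}R_{F,r-1} \equiv R_{F,r}\,\omega^F_{r-1} \pmod{I_\sigma^\circ}.$$
As $R_{F,0}$ and $R_{F,r}$ are relations at $\pm\vec u$, these prolongations are sent into $K_\tau$ by (i) and (ii).

Up to the symmetry in cases (A) and (C), we have treated all the remaining generators of $K_\sigma$ and obtained all the relations of the new faces. This proves (a).

\medskip\noindent
\emph{Condition} (b). In cases (A) and (B), the table shows that $p - \psi(p) \in K_\sigma$. In case (B), for $j \geq 1$, the element $\psi(a\ell^jb)$ has the factor $\omega_1\xi_1 = c_{\vec u_1} \in J_\tau$. In case (A), suppose that $\psi(ab') = \xi_{2,r-1} \notin J_\tau$. By Lemma \ref{special}~(2), the vertices $P_2, \dots, P_{r-1}$ are tips of multiplicity $1$. Two consecutive vertices can be tips only in a digon, so $r = 3$. Then $-\vec u$ is special with radius $u_1$, and $ab' \notin J_\sigma$, as required.

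In case (C), we must show that $p = ab'$ lies in $\overline K_\sigma$. Put $Y = \xi_{2,n+1}$ and $Y' = \xi'_{1,n'}$. Iterating the relation at $-\vec u$ gives
\begin{equation} \label{fixed}
 p \equiv Y^t\, p\, (Y')^t \pmod{K_\sigma} \qquad \text{for all } t \geq 1.
\end{equation}
If $Y$ or $Y'$ is in $J_\tau$, we are done, so suppose that neither is. By Lemma \ref{special}~(2), $P$ runs either around an edge joining two tips, or around the outside of a monogon with special side. This edge or monogon contains exactly two marked points $M$ and $N$, both of multiplicity $1$. By Lemma \ref{special}~(2) and (3), $Y^2 \equiv \lambda_M\lambda_N Y$ modulo $K_\sigma$. The same holds for $P'$. Both ends of the annulus are thus closed up, and $\Sigma$ is a sphere with four marked points of multiplicity $1$. Comparing $t = 1$ and $t = 2$ in \eqref{fixed} gives $p \equiv \bigl(\prod_{L \in \M}\lambda_L\bigr)\,p$. So $p \in K_\sigma$ by (H2).

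\medskip\noindent
\emph{Condition} (c). The only non-trivial paths avoiding $\tau$ are the powers of $\ell$ in case (B), and $\lambda_M\ell^m \equiv b\xi_1a \in (e)$ modulo $C_{\vec u}$. \qed

\end{document}
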